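\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\X}{\mathbb{X}}
\newcommand{\eps}{\epsilon}

\title{Spare or Halve: A short proof for parameter-free denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite sample of a compact set $K$ in a metric space may contain outliers arbitrarily far from $K$. Buchet, Dey, Wang and Wang gave an algorithm with no input parameter that removes them. Under their sampling conditions with accuracy $\eps$, its output is within Hausdorff distance $(87+16\sqrt2)\eps$ of $K$. We give a shorter, self-contained proof of this theorem. It rests on one observation: in each round, every point of the space either keeps its nearest neighbors or lies close to a point that does and whose $k$-distance is less than half as large. For the same algorithm, the proof needs one hypothesis fewer and gives the bound $(67+12\sqrt2)\eps$.
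\end{abstract}

\section{Introduction}

One stray point is enough to make the Hausdorff distance between a sample $P$ and the shape $K$ it represents as large as one likes. Outliers must therefore be removed before any method that needs a Hausdorff approximation can be applied. A common way to recognize them is the $k$-distance of Chazal, Cohen-Steiner and M\'erigot~\cite{CCM}, which is large where the sample is sparse. It leaves the user with the task of choosing $k$.

Buchet, Dey, Wang and Wang~\cite{BDWW} showed how to avoid this choice. Their procedure {\sf Declutter}, a relative of the density nets of Chan, Dinitz and Gupta~\cite{CDG}, selects centers greedily in order of $k$-distance. Their algorithm {\sf ParfreeDeclutter} keeps the sample points near these centers, halves $k$, and repeats. Their main result~\cite[Theorem 4.1]{BDWW} says that if $P$ is a good sample at some unknown scale $k_0$, and is uniform near $K$ from that scale upwards, then the output approximates $K$ with the accuracy available at scale $k_0$.

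Their proof, the only one we know of, has three parts. The rounds before $k_0$ preserve the sampling conditions, the round at $k_0$ removes the outliers, and the rounds after $k_0$ do not delete too much. The third part is the delicate one, since nothing is assumed about those scales. It is a separate induction with three cases, according to whether a sample point is deleted, survives with no increase in its $k$-distance, or survives with an increase. The last case is handled by passing to a deleted neighbor and transferring the estimate back.

\paragraph{New work.}
We show that the first and third parts follow from the same lemma. Say that a round with parameter $k$ \emph{spares} a point $x$ of the ambient space if the $k/2$ sample points nearest to $x$ survive it. Lemma~\ref{lem:spare} says that all centers are spared, and that $x$ is spared unless the nearest center has less than half the $k$-distance of $x$. Before scale $k_0$, uniformity rules out this exception on $K$. After scale $k_0$, we move to the center whenever the exception occurs, and the halving makes the total movement a geometric series.

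We never ask whether $x$ is a sample point or whether it survives, so the three-case analysis disappears. We also do not need the Lipschitz property of the $k$-distance or the Hausdorff guarantee for {\sf Declutter}. The proof starts from the definitions and invokes no outside result.

\paragraph{Remark.}
The algorithms and sampling conditions are those of~\cite{BDWW}, and so are several of the estimates reproved below. The factors $5$ and $5+\sqrt2$ come from their Lemmas 3.1, 4.2 and 4.3, and our treatment of outliers is a direct form of their Lemmas 3.2 and 4.4. For a deleted sample point, the move to a center of smaller $k$-distance occurs in Case 2 of their Lemma 4.5. Descent by halving is also familiar in analysis, for instance from the doubling lemma of~\cite{PQS}. Our contribution is to state the $5+\sqrt2$ estimate at every point of the space, with no sampling condition, and to observe that it then controls the late rounds as well as the early ones.

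\section{Preliminaries}

Let $(\X,d)$ be a metric space, $K\subseteq\X$ a nonempty compact set and $P\subseteq\X$ a nonempty finite set. Balls $B(x,\rho)$ are closed. The Hausdorff distance $\delta_H(S,K)$ is the larger of $\sup_{p\in S}d(p,K)$ and $\sup_{x\in K}d(x,S)$. Ties between neighbors are broken in any fixed way, and a point of $S$ is its own nearest neighbor in $S$.

\begin{definition}[\cite{CCM}]
Let $S\subseteq\X$ be finite and $1\le k\le|S|$. If $z_1,\dots,z_k$ are the $k$ points of $S$ nearest to $x\in\X$, the \emph{$k$-distance} from $x$ to $S$ is
\[
d_{S,k}(x)=\Big(\frac1k\sum_{j=1}^k d(x,z_j)^2\Big)^{1/2}.
\]
\end{definition}

Clearly $d_{S,1}(x)=d(x,S)$, and $d_{S,k}(x)$ cannot decrease when $k$ increases or when points are deleted from $S$.

\paragraph{Sampling conditions.}
For an integer $1\le k\le|P|$ and a number $\eps_k\ge0$, consider the following conditions.
\begin{enumerate}
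\item $d_{P,k}(x)\le\eps_k$ for all $x\in K$.
\item $d(x,K)\le d_{P,k}(x)+\eps_k$ for all $x\in\X$.
\item $d_{P,k}(p)\ge\eps_k/2$ for all $p\in P$.
\end{enumerate}

\begin{definition}[\cite{BDWW}]
We call $P$ an \emph{$\eps_k$-noisy sample} of $K$ if Conditions 1 and 2 hold, a \emph{weak uniform $(\eps_k,2)$-noisy sample} if Conditions 1 and 3 hold, and a \emph{uniform $(\eps_k,2)$-noisy sample} if all three hold.
\end{definition}

\section{Decluttering}

The basic procedure of~\cite{BDWW} takes a finite set $S$ and an integer $1\le k\le|S|$.

\begin{quote}
{\bf Algorithm 1:} {\sf Declutter}$(S,k)$. Start with $Q=\emptyset$ and scan $S$ in nondecreasing order of $d_{S,k}$. Add the current point $p$ to $Q$ if $B(p,2d_{S,k}(p))$ contains no point of $Q$. Return $Q$.
\end{quote}

We call the points of $Q$ \emph{centers}. We need two inequalities about them, both valid for arbitrary input.

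\begin{lemma}\label{lem:centers}
Let $Q$ be the output of {\sf Declutter}$(S,k)$ and write $r=d_{S,k}$. For all $x\in\X$ and $q\in Q$,
\[
\textup{(a)}\quad d(x,Q)\le5r(x),\qquad\qquad
\textup{(b)}\quad 2r(q)\le d(q,x)+5r(x).
\]
\end{lemma}

\begin{proof}
Let $p$ be the point of $S$ nearest to $x$. Every $z\in S$ satisfies $d(p,z)\le d(p,x)+d(x,z)\le2d(x,z)$, so $r(p)\le2r(x)$. Let $q'=p$ if $p$ is a center, and otherwise let $q'$ be an earlier center that caused its rejection. Then $r(q')\le r(p)\le2r(x)$ and
\[
d(x,q')\le d(x,p)+2r(p)\le5r(x).
\]
This proves (a), and also (b) for $q=q'$. If $q\ne q'$, the test passed by the later of these two centers gives
$2r(q)\le d(q,q')\le d(q,x)+5r(x)$.
\end{proof}

\section{Parameter-free decluttering}

Put $C=10+2\sqrt2=2(5+\sqrt2)$ and $i_*=\lfloor\log_2|P|\rfloor$. We state the algorithm of~\cite{BDWW} together with the notation used in its analysis.

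\begin{quote}
{\bf Algorithm 2:} {\sf ParfreeDeclutter}$(P)$. Set $P_{i_*}=P$, and write $r_i=d_{P_i,2^i}$. For $i=i_*,\dots,1$, \emph{round $i$} computes
\[
Q_i=\textsf{Declutter}(P_i,2^i),\qquad
P_{i-1}=P_i\cap\bigcup_{q\in Q_i}B\big(q,Cr_i(q)\big).
\]
Return $P_0$.
\end{quote}

\begin{theorem}\label{thm:main}
Let $0\le i_0\le i_*$ and $\eps=\eps_{2^{i_0}}$. Suppose that $P$ is an $\eps_{2^{i_0}}$-noisy sample of $K$, and a weak uniform $(\eps_{2^i},2)$-noisy sample of $K$ for each $i_0<i\le i_*$. Then the output of {\sf ParfreeDeclutter}$(P)$ satisfies
\[
d(x,P_0)\le10\,\eps\quad\text{for all }x\in K,
\qquad
d(p,K)\le(67+12\sqrt2)\,\eps\quad\text{for all }p\in P_0.
\]
In particular, $\delta_H(P_0,K)\le(67+12\sqrt2)\,\eps$.
\end{theorem}

This contains~\cite[Theorem 4.1]{BDWW}, which also assumes Condition 3 at $k=2^{i_0}$ and has the constant $87+16\sqrt2$. The restriction to indices at most $i_*$ is implicit there, since the $k$-distance requires $k\le|P|$.

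\paragraph{Proof for Theorem~\ref{thm:main}.}
We say that round $i$ \emph{spares} $x\in\X$ if the $2^{i-1}$ points of $P_i$ nearest to $x$ all belong to $P_{i-1}$. In that case
\begin{equation}\label{eq:spared}
d_{P_{i-1},k}(x)=d_{P_i,k}(x)\ \text{ for all }k\le2^{i-1},
\qquad\text{and hence}\qquad r_{i-1}(x)\le r_i(x).
\end{equation}
The next two lemmas use no sampling condition.

\begin{lemma}[Spare or halve]\label{lem:spare}
Let $1\le i\le i_*$, let $x\in\X$, and let $q$ be a point of $Q_i$ nearest to $x$. If $r_i(x)\le2r_i(q)$, then round $i$ spares $x$. In particular, round $i$ spares every point of $Q_i$.
\end{lemma}

\begin{proof}
Let $z$ be one of the $2^{i-1}$ points of $P_i$ nearest to $x$. At least half of the terms averaged in $r_i(x)^2$ are at least $d(x,z)^2$, so $d(x,z)\le\sqrt2\,r_i(x)$. With Lemma~\ref{lem:centers}(a), this gives
\[
d(q,z)\le(5+\sqrt2)\,r_i(x)\le Cr_i(q).
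\]
Thus $z\in P_{i-1}$.
\end{proof}

Since $Q_i$ is nonempty, round $i$ leaves at least $2^{i-1}$ points. Hence $r_{i-1}$, and with it the next round, is always well defined.

\begin{lemma}\label{lem:cover}
For all $x\in\X$ and $0\le i\le i_*$, we have $d(x,P_0)\le10\,r_i(x)$.
\end{lemma}

\begin{proof}
We use induction on $i$, starting from $r_0(x)=d(x,P_0)$. Let $i\ge1$. By~\eqref{eq:spared} and the induction hypothesis, the bound holds at every point spared by round $i$. If $x$ is not spared, Lemma~\ref{lem:spare} shows that its nearest center $q\in Q_i$ is spared and has $r_i(q)<r_i(x)/2$. By Lemma~\ref{lem:centers}(a),
\[
d(x,P_0)\le d(x,q)+d(q,P_0)\le5r_i(x)+10\,r_i(q)\le10\,r_i(x).\qedhere
\]
\end{proof}

\paragraph{Putting everything together.}
Fix $x\in K$. We claim that every round $i>i_0$ spares $x$. Indeed, if all the preceding rounds did, then \eqref{eq:spared} and Conditions 1 and 3 give, for every $q\in Q_i$,
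\[
r_i(x)=d_{P,2^i}(x)\le\eps_{2^i}\le2d_{P,2^i}(q)\le2r_i(q),
\]
so Lemma~\ref{lem:spare} applies. It follows that
\begin{equation}\label{eq:onK}
r_{i_0}(x)=d_{P,2^{i_0}}(x)\le\eps\qquad\text{for all }x\in K,
\end{equation}
and Lemma~\ref{lem:cover} yields $d(x,P_0)\le10\eps$.

Now fix $p\in P_0$. If $i_0=0$, Condition 2 already says that $d(p,K)\le\eps$. Otherwise $p$ survived round $i_0$, so $d(p,q)\le Cr_{i_0}(q)$ for some $q\in Q_{i_0}$. As $P_{i_0}\subseteq P$, Condition 2 gives $d(q,K)\le r_{i_0}(q)+\eps$. Applying Lemma~\ref{lem:centers}(b) and~\eqref{eq:onK} at a point of $K$ nearest to $q$, we get
\[
2r_{i_0}(q)\le d(q,K)+5\eps\le r_{i_0}(q)+6\eps.
\]
Hence $r_{i_0}(q)\le6\eps$ and $d(q,K)\le7\eps$, so that
$d(p,K)\le(6C+7)\eps=(67+12\sqrt2)\eps$.\hfill$\blacksquare$

\section{Discussions}

The proof accounts for each part of the resampling constant $2(5+\sqrt2)$. The term $5$ is the cost of reaching a center, the term $\sqrt2$ is the cost of reaching half of the neighbors, and the factor $2$ is both the non-uniformity tolerated in the early rounds and the rate of descent in the late ones. For any $c>1$, the same argument works with $\eps_k/c$ in Condition 3 and resampling constant $C=c(5+\sqrt2)$. The factor $2$ in Lemma~\ref{lem:spare} becomes $c$, and the two constants in Theorem~\ref{thm:main} become $5c/(c-1)$ and $6C+7$.

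Uniformity is used only once, to compare a point of $K$ with its nearest center. The hypothesis for $k=2^i$, $i>i_0$, can therefore be replaced by a local one: $d_{P,k}(x)\le2d_{P,k}(p)$ whenever $x\in K$ and $p\in P\cap B(x,5d_{P,k}(x))$. We do not know whether the constants in Theorem~\ref{thm:main} are optimal.

\begin{thebibliography}{9}

\bibitem{BDWW}
M.~Buchet, T.~K.~Dey, J.~Wang and Y.~Wang.
Declutter and resample: Towards parameter free denoising.
In \emph{33rd International Symposium on Computational Geometry}, LIPIcs 77, 23:1--23:16, 2017.
Statement numbers refer to the full version, arXiv:1511.05479.

\bibitem{CDG}
T.-H.~H.~Chan, M.~Dinitz and A.~Gupta.
Spanners with slack.
In \emph{14th European Symposium on Algorithms}, LNCS 4168, 196--207, 2006.

\bibitem{CCM}
F.~Chazal, D.~Cohen-Steiner and Q.~M\'erigot.
Geometric inference for probability measures.
\emph{Foundations of Computational Mathematics} 11, 733--751, 2011.

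\bibitem{PQS}
P.~Pol\'a\v{c}ik, P.~Quittner and Ph.~Souplet.
Singularity and decay estimates in superlinear problems via Liouville-type theorems, I: Elliptic equations and systems.
\emph{Duke Mathematical Journal} 139, 555--579, 2007.

\end{thebibliography}

\end{document}
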